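\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\HT}{\widetilde{\mathcal{H}}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\UC}{\mathcal{U}_{\mathbb{C}}}
\newcommand{\GT}{\widetilde{\mathcal{G}}}
\newcommand{\SCC}{\mathscr{S}}
\newcommand{\Wta}{W_{(\tau)}}
\newcommand{\Pta}{\Phi^\vee_{(\tau)}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
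\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\gr}{gr}

\title{A short proof of the decomposition theorems for principal series of Kac-Moody Iwahori-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hébert described the submodules and irreducible quotients of a principal series representation $I_\tau$ of a Kac-Moody Iwahori-Hecke algebra in two situations: when $\tau$ is regular, and when $\tau$ takes the value $q$ on no coroot and the Kac-Moody matrix has size $2$. We give short proofs of both theorems. For the second one, a commutator identity shows that $I_\tau$ is free over its endomorphism algebra. This describes the submodules and the irreducible quotients for matrices of any size. We also show that the description of the endomorphism algebra by the $R$-group does not extend to size $3$.
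\end{abstract}

\section{Introduction}

\subsection*{The reductive case}

Consider a split reductive group over a non-Archimedean local field with residue cardinal $q$. Denote its cocharacter lattice by $Y$, its Weyl group by $W$ and its set of coroots by $\Phi^\vee$. Inducing a character $\tau:Y\to\C^*$ from $\C[Y]$ to the Iwahori-Hecke algebra gives Matsumoto's \textbf{principal series representation} $I_\tau$ \cite{Mat}.

Let $W_\tau$ be the stabilizer of $\tau$, and let $\Wta$ be its subgroup generated by the reflections in the coroots $\beta$ with $\tau(\beta)=1$. Then $W_\tau=R_\tau\ltimes\Wta$, where $R_\tau$ is the \textbf{$R$-group}. Write $\UC$ for the set of $\tau$ which take the value $q$ on no coroot. Kato's criterion \cite{Kato} says that $I_\tau$ is irreducible exactly when $\tau\in\UC$ and $R_\tau=\{1\}$.

\subsection*{The Kac-Moody case}

Iwahori-Hecke algebras of Kac-Moody groups were constructed in \cite{BKP} and \cite{BGR}. Such an algebra lies in a Bernstein-Lusztig algebra $\HC$ containing $\C[Y]$, and the definitions above make sense for $\HC$, although the Coxeter group $(W,\SCC)$ may now be infinite. The $\HC$-modules $I_\tau$ were introduced by Hébert in \cite{H1}. Our purpose is to reprove the two main results of his paper \cite{H2}, which are Theorems 2 and 3 of its introduction.

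\subsection*{The case of a regular character}

Suppose that $\tau$ is \textbf{regular}, that is, $W_\tau=\{1\}$. Form the graph with vertices $I_{w\tau}$ and edges $\{I_{w\tau},I_{sw\tau}\}$, for $w\in W$ and $s\in\SCC$. Each oriented edge carries a nonzero intertwiner, unique up to a scalar. Composing these along a path $\Gamma$ gives a map $A_\Gamma$. A path from $I_{w\tau}$ to $I_{u\tau}$ is \textbf{reduced} if it has $\ell(uw^{-1})$ edges. Keeping only the edges which carry isomorphisms, we get a graph $\GT$. Let $C(w)$ be the connected component of $I_{w\tau}$ in $\GT$. A module is \textbf{strongly indecomposable} if it is not the sum of its proper submodules.

\begin{thmintro}[{\cite[Theorem 2]{H2}}]\label{thmReg}
Let $\tau$ be regular.
\begin{enumerate}
\item For $w\in W$, there is, up to isomorphism, exactly one irreducible module $L_w$ having $w\tau$ as a weight. Its weights are the $u\tau$ with $I_{u\tau}\in C(w)$, and
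\[\dim L_w=|C(w)|=|\{u\in W\mid I_{u\tau}\simeq I_{w\tau}\}|.\]
Thus $L_u\simeq L_w$ if and only if $C(u)=C(w)$.
\item For each component $C$ of $\GT$, pick a reduced path $\Gamma_C$ from a vertex of $C$ to $I_\tau$. Then $C\mapsto\operatorname{Im}A_{\Gamma_C}$ is a bijection onto the set of strongly indecomposable submodules of $I_\tau$.
\item A submodule $M$ of $I_\tau$ is the sum of its maximal strongly indecomposable submodules. These belong to every family of strongly indecomposable submodules with sum $M$.
\end{enumerate}
\end{thmintro}

\subsection*{The case of a character in $\UC$}

Put $E=\End_\HC(I_\tau)$. To a submodule $M$ of $I_\tau$ we attach the right ideal $J_M=\{\phi\in E\mid\phi(I_\tau)\subset M\}$, and to a right ideal $J$ the submodule $J(I_\tau)=\sum_{\phi\in J}\phi(I_\tau)$.

\begin{thmintro}\label{thmU}
Let $\tau\in\UC$. The Kac-Moody matrix may have any size.
\begin{enumerate}
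\item The maps $M\mapsto J_M$ and $J\mapsto J(I_\tau)$ are inverse bijections between the submodules of $I_\tau$ and the right ideals of $E$.
\item If $\Wta$ is finite or is the infinite dihedral group $D_\infty$, then $E\simeq\C[R_\tau]$. This assumption always holds in size $2$.
\item For the matrices of size $2$ with $W$ infinite, the groups occurring as $R_\tau$ are exactly $\{1\}$, $\Z/2\Z$, $\Z$ and $D_\infty$.
\item The map $M\mapsto I_\tau/M$ sends the maximal submodules of $I_\tau$ onto the classes of irreducible modules having $\tau$ as a weight. It is bijective if and only if all maximal right ideals of $E$ are two-sided (for instance if (2) applies and $R_\tau$ is commutative). These irreducible modules then have dimension $|\Wta|\,|W/W_\tau|$.
\end{enumerate}
\end{thmintro}

In size $2$ this is \cite[Theorem 3]{H2}; there too, $W$ is assumed infinite for (3), see \cite[5.7]{H2}. Hébert conjectured that (1), (2) and (4) hold in every size, and reduced this to a statement on weight vectors \cite[Conjecture 5.16]{H2}. His preprint \cite{H3} announces that statement, and deduces (2) and Kato's criterion in general.

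These last claims cannot hold. Example~\ref{exThree} gives, in size $3$, a character $\tau\in\UC$ with $R_\tau=\{1\}$ for which $E\neq\C$ and $I_\tau$ is reducible. The example is a direct computation; we have not tried to locate the corresponding gap in \cite{H3}. So (1) and (4) do hold in every size, but they cannot be obtained through that reduction.

\subsection*{Comparison with earlier proofs}

The proof of Theorem~\ref{thmU} in \cite{H2} starts by constructing a basis of the generalized weight space. This uses the Coxeter structure of $\Wta$, its Bruhat order, regularity results for products of singular intertwiners, and a size $2$ computation, largely imported from \cite{H1}. The approach of \cite{H3} builds on the same material.

We use none of it. Point (1) follows from Lemma~\ref{lemKey} and Proposition~\ref{propFree}, which take about a page and involve neither $\Wta$ nor $R_\tau$. Point (2) comes down to a trace when $\Wta$ is finite. When $\Wta\simeq D_\infty$, it comes down to the fact that a nonzero polynomial cannot vanish on infinitely many hyperplanes. For Theorem~\ref{thmReg}, inclusion of inversion sets replaces the braid moves and the semi-distance of \cite{H2}.

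Several ingredients are known. Section~\ref{secReg} transposes to infinite $W$ the chamber argument of Rodier \cite{Rod}; see also \cite{Rog} and \cite[Theorem 2.14]{Ram}. The normalized intertwiners are Lusztig's \cite[\S5]{Lus}. Proposition~\ref{propDec} is a form of his first reduction theorem and of \cite[Proposition 5.13]{H2}, which follows Reeder \cite{Ree}; a ring like our $\Lambda_0$ is used in \cite{H3}. Proposition~\ref{propFree} is modelled on the freeness of the cohomology of a Kac-Moody flag variety over the subring generated in degree $2$ (see \cite{Kac} and \cite{Kit}), and Example~\ref{exThree} was suggested by the fact that this subring is usually proper. The polynomials in Lemma~\ref{lemGr} are analogues of those of \cite{BGG}.

\paragraph{Framework}
We allow unequal parameters throughout, with the general definitions of $\UC$ and $\Wta$ given in Section~\ref{secU}. Theorem~\ref{thmReg} is proved over any field of characteristic $0$. From \cite{H1} and \cite{H2} we take only the definitions, including the existence of the algebra.

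Section~\ref{secIH} sets up the algebras and the intertwiners. Theorem~\ref{thmReg} is proved in Section~\ref{secReg} and Theorem~\ref{thmU} in Section~\ref{secU}.

\tableofcontents

\section{Iwahori-Hecke algebras}\label{secIH}

\subsection{Coroots and the Weyl group}

Fix a lattice $Y$ of finite rank and finite free families $(\alpha_s^\vee)_{s\in\SCC}$ in $Y$ and $(\alpha_s)_{s\in\SCC}$ in $\Hom(Y,\Z)$, such that $(\alpha_t(\alpha_s^\vee))$ is a Kac-Moody matrix. We identify $s$ with the reflection $\lambda\mapsto\lambda-\alpha_s(\lambda)\alpha_s^\vee$. These reflections generate a Coxeter group $W\subset\mathrm{GL}(Y)$, with length function $\ell$.

The set $\Phi^\vee=\Phi^\vee_+\sqcup-\Phi^\vee_+$ of coroots consists of the $\beta=w\alpha_s^\vee$. The root $\beta^*=w\alpha_s$ and the reflection $r_\beta=wsw^{-1}$ depend only on $\beta$. One has $\ker\beta^*=\ker\gamma^*$ only if $\gamma=\pm\beta$.

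Put $\Inv(w)=\{\beta\in\Phi^\vee_+\mid w\beta\notin\Phi^\vee_+\}$. We use the following standard facts \cite[1.3]{Kum}. A positive coroot $\beta$ lies in $\Inv(w)$ if and only if $\ell(wr_\beta)<\ell(w)$. If $w=s_1\cdots s_n$ is reduced, then $\Inv(w)$ consists of the $n$ distinct coroots $s_n\cdots s_{i+1}\alpha_{s_i}^\vee$. Consequently
\begin{equation}\label{eqInv}
|\Inv(u)\mathbin{\triangle}\Inv(w)|=\ell(uw^{-1}),
\end{equation}
since both sides count the pairs $\pm\beta$ for which $u\beta$ and $w\beta$ have opposite signs.

\subsection{The Bernstein-Lusztig presentation}\label{subBL}

Let $\FC$ be a field of characteristic $0$. Choose $\sigma_s,\sigma'_s\in\FC^*$ depending only on the conjugacy class of $s$, with $\sigma_s=\sigma_s'$ whenever $\alpha_s(Y)=\Z$. The \textbf{split case} is $\sigma_s=\sigma_s'=\sqrt q$. The group $W$ acts on the group algebra $\FC[Y]=\bigoplus_\lambda\FC Z^\lambda$ and on its fraction field $\FC(Y)$; we write this action $\theta\mapsto{}^w\theta$. For $\beta\in W\alpha_s^\vee$, set
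\[c_\beta=\frac{(1-\sigma_s\sigma_s'Z^{-\beta})(1+\sigma_s\sigma_s'^{-1}Z^{-\beta})}{\sigma_s(1-Z^{-2\beta})},\qquad \Delta_\beta(\theta)=c_\beta\,({}^{r_\beta}\theta-\theta).\]
(The function $\zeta_\beta$ of \cite{H2} is $\sigma_sc_\beta$.) Then ${}^wc_\beta=c_{w\beta}$, and $c_\beta+c_{-\beta}$ is the constant $\kappa_\beta=\sigma_s+\sigma_s^{-1}$. We abbreviate the index $\alpha_s^\vee$ to $s$.

If $\sigma_s=\sigma'_s$, the denominator of $c_\beta$ reduces to $\sigma_s(1-Z^{-\beta})$. Otherwise $\beta^*$ takes only even values. In both cases it follows that $\Delta_\beta$ preserves $\FC[Y]$, and that $r_\beta$ fixes every character of $Y$ at which $c_\beta$ has a pole.

Let $\HC_W$ be the Hecke algebra of $W$. It has a basis $(H_w)_{w\in W}$, with $H_sH_w=H_{sw}$ if $\ell(sw)>\ell(w)$, and $(H_s-\sigma_s)(H_s+\sigma_s^{-1})=0$. Put $D_s=H_s-\sigma_s$. The algebra $\HC(T)=\bigoplus_wH_w\FC(Y)$ of \cite[Section 2]{H1} contains $\HC_W$ and $\FC(Y)$ as subalgebras, and its product is given by the Bernstein-Lusztig relation, which we write
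\begin{equation}\label{eqBL}
\theta D_s=D_s\,{}^s\theta+\Delta_s(\theta).
\end{equation}
Suppose that a subalgebra $\mathcal A$ of $\FC(Y)$ is stable under $W$ and the $\Delta_s$. By induction on $\ell(w)$,
\begin{equation}\label{eqTri}
\theta H_w\in H_w\,{}^{w^{-1}}\theta+\sum_{\ell(u)<\ell(w)}H_u\mathcal A\qquad(\theta\in\mathcal A),
\end{equation}
so $\bigoplus_wH_w\mathcal A$ is a subalgebra. For $\mathcal A=\FC[Y]$ it is the \textbf{Bernstein-Lusztig algebra} $\HC$. Unless otherwise stated, modules are $\HC$-modules.

\subsection{Principal series representations}

Let $\tau:Y\to\FC^*$ be a character, extended linearly to $\FC[Y]$, and let $\mf\subset\FC[Y]$ be its kernel. For an $\FC[Y]$-module $N$, the weight space $N(\tau)$ is the set of vectors killed by $\mf$, and $N(\tau,\gen)$ is the set of vectors killed by a power of $\mf$. We call $\tau$ a \textbf{weight} of $N$ if $N(\tau)\neq0$.

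The module $I_\tau=\HC/\HC\mf$ is generated by the class $\vb=\vb_\tau$ of $1$, and has basis $(H_w\vb)_{w\in W}$. The morphisms from $I_\tau$ to a module $N$ are the maps
\[\Upsilon_y:h\vb\mapsto hy,\qquad y\in N(\tau).\]
By \eqref{eqTri}, $\FC[Y]$ acts triangularly on the finite dimensional spaces $I^{<n}=\bigoplus_{\ell(w)<n}\FC H_w\vb$, with diagonal characters $w\tau$. Hence every subquotient $N$ of $I_\tau$ is the direct sum of the $N(\mu,\gen)$, $\mu\in W\tau$.

Let $\OC_\tau\subset\FC(Y)$ be the local ring at $\mf$, and let $\OC=\bigcap_w\OC_{w\tau}$. As $\FC[Y]$ is factorial, $\OC$ consists of the fractions $f/g$ where $g$ vanishes nowhere on $W\tau$. It is stable under $W$, and also under the $\Delta_\beta$, because
\begin{equation}\label{eqFrac}
\Delta_\beta(f/g)=\Delta_\beta(f\cdot{}^{r_\beta}g)/(g\cdot{}^{r_\beta}g).
\end{equation}
So $\HT=\bigoplus_wH_w\OC$ is an algebra. It depends only on the orbit $W\tau$.

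\begin{lemma}\label{lemLoc}
The action of $\HC$ on any subquotient of any $I_{w\tau}$ extends to $\HT$. All $\HC$-linear maps between such modules are $\HT$-linear.
\end{lemma}

\begin{proof}
We have $I_\tau=\HT/\HT\mf$. Let $g\in\FC[Y]$ vanish nowhere on $W\tau$, and let $x\in I_\tau$. Then $g$ is injective, hence bijective, on the finite dimensional space $\FC[Y]x$. Thus every submodule is stable under $g^{-1}$, and so under $\HT$. The same applies to $I_{w\tau}$. Finally, a map which commutes with $g$ commutes with $g^{-1}$.
\end{proof}

\subsection{Intertwining operators}

Put $F_s=D_s+c_s$. By \eqref{eqBL}, $\theta F_s=F_s\,{}^s\theta$. Substituting $D_s=F_s-c_s$ in $D_s^2=-\kappa_sD_s$ gives $F_s^2=c_s\cdot{}^sc_s$. Hence $U_s=F_sc_s^{-1}$ is an involution.

\begin{lemma}\label{lemInt}
Let $w=s_1\cdots s_n$ be reduced.
\begin{enumerate}
\item The element $F_w=F_{s_1}\cdots F_{s_n}$ depends only on $w$. It lies in $H_w+\sum_{\ell(u)<n}H_u\FC(Y)$ and satisfies $\theta F_w=F_w\,{}^{w^{-1}}\theta$ for $\theta\in\FC(Y)$.
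\item The elements $U_w=F_w\prod_{\beta\in\Inv(w)}c_\beta^{-1}$ form a right $\FC(Y)$-basis of $\HC(T)$, and $w\mapsto U_w$ is a group morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a reduced expression for each $w$. The commutation rule is clear, and the triangularity follows from \eqref{eqTri}. So the $F_w$ form a right $\FC(Y)$-basis. As $W$ acts faithfully on $\FC(Y)$, an element $h$ with $\theta h=h\,{}^{w^{-1}}\theta$ for all $\theta$ lies in $F_w\FC(Y)$, and is therefore determined by its coefficient on $H_w$. This proves (1). Moving the factors $c_{s_i}^{-1}$ to the right gives $U_{s_1}\cdots U_{s_n}=U_w$. So the involutions $U_s$ satisfy the braid relations, which proves (2).
\end{proof}

For any coroot $\beta$, set $D_\beta=(U_{r_\beta}-1)c_\beta$. This agrees with $D_s$ for $\beta=\alpha_s^\vee$. Writing $r=r_\beta$, we read off from this definition that
\begin{gather}
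\theta D_\beta=D_\beta\,{}^{r}\theta+\Delta_\beta(\theta)=D_\beta\theta+U_{r}\Delta_\beta(\theta),\label{eqComm}\\
U_wD_\beta U_w^{-1}=D_{w\beta},\qquad D_\beta^2=-\kappa_\beta D_\beta,\label{eqConj}\\
U_{r}D_\beta=-D_\beta,\qquad U_{r}+1=c_{-\beta}^{-1}(D_\beta+\kappa_\beta).\label{eqSign}
\end{gather}

\section{Regular principal series representations}\label{secReg}

In this section $\tau$ is regular. We first list all the submodules of $I_\tau$, and then deduce Theorem~\ref{thmReg}.

\subsection{Submodules and inversion sets}

No reflection fixes a point of $W\tau$. By Subsection~\ref{subBL}, all the $c_\beta$ lie in $\OC$, and so $F_w\in\HT$. By Lemma~\ref{lemInt}, the vectors $e_w=F_w\vb$ form a basis of $I_\tau$, and $e_w$ has weight $w\tau$. These weights are distinct, so each submodule is spanned by the $e_w$ that it contains. Put
\[\Sigma(w)=\{\beta\in\Inv(w)\mid\tau(c_\beta c_{-\beta})=0\},\qquad M_w=\HC e_w.\]

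\begin{proposition}\label{propReg}
The module $M_w$ is spanned by the $e_u$ such that $\Sigma(u)\supset\Sigma(w)$.
\end{proposition}

\begin{proof}
Let $u\in W$ and $s\in\SCC$. The sets $\Inv(u)$ and $\Inv(su)$ differ by the single coroot $\beta=\pm u^{-1}\alpha_s^\vee$. We have $F_se_u=e_{su}$ if $\beta\in\Inv(su)$, and $F_se_u=F_s^2e_{su}=\tau(c_\beta c_{-\beta})e_{su}$ if $\beta\in\Inv(u)$. So $F_se_u$ is a multiple of $e_{su}$, and it is nonzero exactly when $\Sigma(u)\subset\Sigma(su)$. The span in the statement is therefore stable under $\OC$ and the $F_s$, and so it contains $M_w$.

Conversely, let $\Sigma(u)\supset\Sigma(w)$, and let $uw^{-1}=s_n\cdots s_1$ be reduced. By \eqref{eqInv}, along the sequence $w,s_1w,\dots,u$ each element of $\Inv(u)\mathbin{\triangle}\Inv(w)$ enters or leaves the inversion set once, and no other coroot does. Hence $\Sigma$ never decreases along this sequence, and $F_{s_n}\cdots F_{s_1}e_w\in\FC^*e_u$.
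\end{proof}

Thus $M_u\subset M_w$ if and only if $\Sigma(u)\supset\Sigma(w)$. It follows that $M_w$ has a greatest proper submodule $M'_w$, spanned by the $e_u$ with $\Sigma(u)\supsetneq\Sigma(w)$.

\subsection{Proof of Theorem~\ref{thmReg}}

All of the above applies to each point of $W\tau$. In particular $\Hom(I_{w\tau},I_{u\tau})\simeq I_{u\tau}(w\tau)$ is a line. We may take $\vb_{w\tau}\mapsto F_s\vb_{sw\tau}$ as the intertwiner along an edge. For a reduced path $\Gamma$ from $I_{w\tau}$ to $I_\tau$ we then get $A_\Gamma(\vb_{w\tau})=e_w$, so that $\operatorname{Im}A_\Gamma=M_w$.

Going along the edge $\{I_{w\tau},I_{sw\tau}\}$ and back is multiplication by $\tau(c_\beta c_{-\beta})$, where $\beta=w^{-1}\alpha_s^\vee$. Both maps are nonzero, so this edge belongs to $\GT$ if and only if $\Sigma(w)=\Sigma(sw)$.

(1) The module $L_w=M_w/M'_w$ is irreducible. Its weights are the $u\tau$ with $\Sigma(u)=\Sigma(w)$, each with multiplicity one. Any irreducible module having the weight $w\tau$ is a quotient of $I_{w\tau}$. Like $I_\tau=M_1$, this module has a greatest proper submodule, whence the uniqueness. It remains to see that
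\begin{equation}\label{eqComp}
\Sigma(u)=\Sigma(w)\iff C(u)=C(w)\iff I_{u\tau}\simeq I_{w\tau}.
\end{equation}
If $\Sigma(u)=\Sigma(w)$, then $\Sigma$ is constant along a reduced path, by the proof of Proposition~\ref{propReg}, and so $C(u)=C(w)$. This in turn implies $I_{u\tau}\simeq I_{w\tau}$. If $I_{u\tau}\simeq I_{w\tau}$, then $L_w$ is a quotient of $I_{u\tau}$, so it has the weight $u\tau$, and $\Sigma(u)=\Sigma(w)$.

(2) Each $M_w$ is strongly indecomposable, since it has a greatest proper submodule. Every submodule is a sum of modules $M_w$, so there are no others. By \eqref{eqComp}, $M_u=M_w$ if and only if $C(u)=C(w)$.

(3) The sets $\Sigma(w)$ are finite, so each $M_w\subset M$ lies in a maximal one. This gives the first assertion. Suppose that $M=\sum_{u\in X}M_u$ and that $M_w\subset M$ is maximal. The basis vector $e_w$ lies in $M_u$ for some $u\in X$, and then $M_w=M_u$.\qed

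\section{\texorpdfstring{Principal series representations for $\tau\in\UC$}{Principal series representations for tau in U}}\label{secU}

From now on $\FC=\C$. We define $\UC$ as the set of $\tau$ such that $c_\beta^{-1}\in\OC_\tau$ for all $\beta\in\Phi^\vee$. In the split case this means that $\tau(\beta)\neq q$ for all $\beta$.

Fix $\tau\in\UC$. As $W$ permutes the $c_\beta^{-1}$, they lie in $\OC$. Hence $\HT$ contains the $U_s=1+D_sc_s^{-1}$, and so all the $U_w$ and, by \eqref{eqConj}, all the $D_\beta$. By Lemma~\ref{lemLoc}, these elements act on every subquotient $N$ of $I_\tau$. The operator $U_w$ maps $N(\tau)$ bijectively onto $N(w\tau)$, and likewise for generalized weight spaces.

\subsection{Freeness and submodules}

\begin{lemma}\label{lemKey}
Let $w\in W$. If $\theta\in\C[Y]$ kills $I^{<\ell(w)}$, then $\theta H_w\vb\in\C\,U_w\vb$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being clear. Write $w=su$ with $\ell(u)=\ell(w)-1$. By \eqref{eqComm},
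\[\theta H_s-H_s\theta=U_s\Delta_s(\theta).\]
The left side kills $I^{<\ell(u)}$, because $H_sI^{<\ell(u)}\subset I^{<\ell(w)}$. As $U_s$ is invertible, $\Delta_s(\theta)$ kills $I^{<\ell(u)}$ too. Since $\theta H_u\vb=0$, we get $\theta H_w\vb=U_s\Delta_s(\theta)H_u\vb\in\C\,U_sU_u\vb$.
\end{proof}

\begin{proposition}\label{propFree}
There is a subset $B$ of $W$, containing $1$, such that for every subquotient $N$ of $I_\tau$ the map
\[\bigoplus_{w\in B}N(\tau)\longrightarrow N,\qquad(y_w)\longmapsto\sum_{w\in B}H_wy_w\]
is bijective.
\end{proposition}

\begin{proof}
List $W$ as $w_0=1,w_1,w_2,\dots$ by nondecreasing length. Let $\af_k$ be the ideal of those $\theta\in\C[Y]$ which kill $H_{w_i}\vb$ for all $i<k$. Thus $\af_0=\C[Y]$ and $\af_1=\mf$. Set
\[B=\{w_k\mid\af_k\neq\af_{k+1}\}.\]
Let $w_k\in B$. By Lemma~\ref{lemKey}, $\theta\mapsto\theta H_{w_k}\vb$ is an isomorphism of $\C[Y]$-modules from $\af_k/\af_{k+1}$ to the line $\C U_{w_k}\vb$, which has weight $w_k\tau$. Choose $\theta_k\in\af_k$ with image $U_{w_k}\vb$. Applying $\Upsilon_y$, we find that for all $y\in N(\tau)$,
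\begin{equation}\label{eqDual}
\theta_kH_{w_k}y=U_{w_k}y,\qquad\text{and}\qquad\af_jH_{w_i}y=0\ \text{ whenever }i<j.
\end{equation}

\emph{Injectivity.} Let $(y_w)$ be nonzero, with last nonzero term $y_{w_k}$. By \eqref{eqDual}, $\theta_k$ sends $\sum H_wy_w$ to $U_{w_k}y_{w_k}\neq0$.

\emph{Surjectivity.} Each vector of $I_\tau$, and hence each $x\in N$, is killed by some $\af_k$. We show by induction on $k$ that $x$ is in the image. If $\af_0x=0$, then $x=0$. Suppose that $\af_{k+1}x=0$. We may assume that $w_k\in B$, since otherwise $\af_k=\af_{k+1}$. As $\af_k/\af_{k+1}$ has weight $w_k\tau$, we have $\theta_kx\in N(w_k\tau)$. So $y=U_{w_k}^{-1}\theta_kx$ lies in $N(\tau)$. By \eqref{eqDual}, $x-H_{w_k}y$ is killed by $\C\theta_k+\af_{k+1}=\af_k$, and the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmU} (1)]
The map $\phi\mapsto\phi(\vb)$ identifies $E$ with $I_\tau(\tau)$, and $J_M$ with $M(\tau)$. By Proposition~\ref{propFree}, $M$ is generated by $M(\tau)$, so $J_M(I_\tau)=M$.

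The same proposition gives $I_\tau=\bigoplus_{w\in B}H_w(E\vb)$. For a right ideal $J$ we therefore have $J(I_\tau)=\bigoplus_{w\in B}H_w(J\vb)$. This meets the summand $E\vb$, of index $w=1$, in $J\vb$. Hence $J_{J(I_\tau)}=J$.
\end{proof}

The bijections of Proposition~\ref{propFree} commute with the projection $I_\tau\to I_\tau/M$. So this projection is surjective on $\tau$-weight spaces, and
\begin{equation}\label{eqQuot}
(I_\tau/M)(\tau)\simeq E/J_M.
\end{equation}

\subsection{\texorpdfstring{The $R$-group}{The R-group}}

Let $\Pta=\{\beta\in\Phi^\vee\mid\tau(c_\beta^{-1})=0\}$. In the split case the condition reads $\tau(\beta)=1$. This set is stable under $W_\tau$, and $r_\beta\in W_\tau$ for $\beta\in\Pta$ by Subsection~\ref{subBL}. Hence $\Pta=-\Pta$, and $\Wta=\langle r_\beta\mid\beta\in\Pta\rangle$ is normal in $W_\tau$. The group $R_\tau$ is the stabilizer of $\Pta\cap\Phi^\vee_+$ in $W_\tau$, that is,
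\[R_\tau=\{w\in W_\tau\mid\Inv(w)\cap\Pta=\emptyset\}.\]
As $U_{r_\beta}=1+D_\beta c_\beta^{-1}$, for every subquotient $N$ of $I_\tau$ we have
\begin{equation}\label{eqFix}
U_gy=y\qquad(g\in\Wta,\ y\in N(\tau)).
\end{equation}

\begin{lemma}\label{lemR}
One has $W_\tau=R_\tau\ltimes\Wta$.
\end{lemma}

\begin{proof}
An element of minimal length in a coset $w\Wta\subset W_\tau$ has no inversion in $\Pta$, so it lies in $R_\tau$. If $w\in R_\tau$, the coefficient of $H_w\vb$ in $U_w\vb$ is $\prod_{\beta\in\Inv(w)}\tau(c_\beta^{-1})\neq0$. If moreover $w\in\Wta$, then $U_w\vb=\vb$, and so $w=1$.
\end{proof}

\subsection{Generalized weight spaces}

Let $N$ be a subquotient of $I_\tau$. Let $N_n$ be the set of vectors killed by $\mf^{n+1}$, so that $N_{-1}=0$ and $N_0=N(\tau)$. For $n\geq0$, the group $\Wta$ acts on $\gr_nN=N_n/N_{n-1}$ through the $U_g$.

\begin{lemma}\label{lemGr}
\begin{enumerate}
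\item Let $\beta\in\Pta$. Then $D_\beta N_n\subset N_{n+1}$. The reflection $r_\beta$ acts by $-1$ on the kernel and on the image of the induced map $D_\beta:\gr_nN\to\gr_{n+1}N$.
\item If $\Wta$ is infinite, no nonzero $\xi\in\gr_nN$ satisfies $r_\beta\xi=-\xi$ for all $\beta\in\Pta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reflection $r_\beta$ preserves $\mf$, and $\Delta_\beta(\theta\theta')=\Delta_\beta(\theta)\,{}^{r_\beta}\theta'+\theta\Delta_\beta(\theta')$. So $\Delta_\beta(\mf^{n+2})\subset\mf^{n+1}$, and \eqref{eqComm} gives $D_\beta N_n\subset N_{n+1}$. The assertion on the image is the first formula of \eqref{eqSign}. If $x$ and $D_\beta x$ both lie in $N_n$, the second formula gives $(U_{r_\beta}+1)x\in N_{n-1}$, because $c_{-\beta}^{-1}\in\mf\OC$.

(2) The map $\lambda\mapsto\tau(\lambda)^{-1}Z^\lambda-1$ induces a $W_\tau$-equivariant isomorphism from $\mathrm{Sym}^n(Y\otimes\C)$ to $\mf^n/\mf^{n+1}$. By definition of $N_n$, the map $x\mapsto(\theta\mapsto\theta x)$ embeds $\gr_nN$ in $\Hom_\C(\mf^n/\mf^{n+1},N(\tau))$. Thus $\xi$ is determined by a homogeneous polynomial map $p_\xi:Y\otimes\C\to N(\tau)$ of degree $n$.

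For $g\in\Wta$, $x\in N_n$ and $\theta\in\mf^n$, formula \eqref{eqFix} gives $\theta U_gx=U_g({}^{g^{-1}}\theta)x=({}^{g^{-1}}\theta)x$. So $p_{g\xi}=p_\xi\circ g^{-1}$. If $r_\beta\xi=-\xi$, then $p_\xi$ vanishes on the hyperplane $\ker\beta^*$.

It therefore suffices to show that $\Pta$ is infinite. This is Dietzmann's argument. A shortest expression of $g\in\Wta$ as a product of reflections $r_\beta$, $\beta\in\Pta$, has no repeated factor, since two equal factors can be cancelled by conjugating those between them. So $\Wta$ would be finite if $\Pta$ were.
\end{proof}

We now separate the roles of $\Wta$ and $R_\tau$. Put $\Lambda=\HT\OC_\tau=\bigoplus_wH_w\OC_\tau$, so that $I_\tau=\Lambda/\Lambda\mf$. Let $\Lambda_0$ be the subring of $\HC(T)$ generated by $\OC_\tau$ and the $D_\beta$, $\beta\in\Pta$. It contains the $U_g$, $g\in\Wta$, and it is contained in $\bigoplus_{g\in\Wta}U_g\C(Y)$.

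For $\beta\in\Pta$, both $r_\beta$ and $\Delta_\beta$ preserve $\OC_\tau$, by \eqref{eqFrac}. So \eqref{eqComm} shows that the products $D_{\beta_1}\cdots D_{\beta_n}$, with $n\geq0$ and $\beta_i\in\Pta$, span $\Lambda_0$ as a right $\OC_\tau$-module. In particular $\Lambda_0\subset\Lambda$. Let $P$ be its image in $I_\tau$. This is the span of the vectors $D_{\beta_1}\cdots D_{\beta_n}\vb$. It is stable under $\C[Y]$, and it lies in $I_\tau(\tau,\gen)$ by Lemma~\ref{lemGr}.

\begin{proposition}\label{propDec}
One has $\Lambda=\bigoplus_{w\in W/\Wta}U_w\Lambda_0$. Consequently $P=\Lambda_0/\Lambda_0\mf$ and
\[I_\tau(\tau,\gen)=\bigoplus_{\rho\in R_\tau}U_\rho P.\]
\end{proposition}

\begin{proof}
The first sum is direct by Lemma~\ref{lemInt} (2). It lies in $\Lambda$ and contains $\OC_\tau$, so we only need it to be stable under left multiplication by each $D_s$. Now $D_sU_w\Lambda_0=U_wD_\beta\Lambda_0$, with $\beta=w^{-1}\alpha_s^\vee$. If $\beta\in\Pta$, then $D_\beta\in\Lambda_0$. Otherwise $c_\beta\in\OC_\tau$, and $D_\beta\Lambda_0\subset U_{r_\beta}\Lambda_0+\Lambda_0$.

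Reducing modulo $\mf$ gives $P=\Lambda_0/\Lambda_0\mf$ and $I_\tau=\bigoplus_{w\in W/\Wta}U_wP$. Since $U_wP\subset I_\tau(w\tau,\gen)$, we conclude with Lemma~\ref{lemR}.
\end{proof}

\subsection{The endomorphism algebra}

For $\rho\in R_\tau$, define $\psi_\rho\in E$ by $\psi_\rho(\vb)=U_\rho^{-1}\vb$. Then $\psi_\rho\psi_{\rho'}(\vb)=U_{\rho'}^{-1}U_\rho^{-1}\vb=\psi_{\rho\rho'}(\vb)$, so we obtain an algebra morphism $\psi:\C[R_\tau]\to E$. By Proposition~\ref{propDec}, $I_\tau(\tau)=\bigoplus_\rho U_\rho P(\tau)$. Hence $\psi$ is always injective, and it is bijective if and only if $P(\tau)=\C\vb$. The isomorphism in Theorem~\ref{thmU} (2) therefore follows from the next proposition.

\begin{proposition}\label{propSocle}
If $\Wta$ is finite, then $\dim P=|\Wta|$ and $P(\tau)=\C\vb$. If $\Wta\simeq D_\infty$, then also $P(\tau)=\C\vb$.
\end{proposition}

\begin{proof}
Suppose that $\Wta$ is finite. Then $\Lambda_0\subset\bigoplus_{\ell(w)\leq n}H_w\OC_\tau$ for some $n$, and $\Lambda_0$ is a direct summand of this module by Proposition~\ref{propDec}. It is thus free of finite rank over the local ring $\OC_\tau$. A basis of $\Lambda_0$ is also a $\C(Y)$-basis of $\bigoplus_{g\in\Wta}U_g\C(Y)$. So left multiplication by $U_g$ on $\Lambda_0$ has trace $|\Wta|$ if $g=1$, and trace $0$ otherwise. Reducing modulo $\mf$, we see that $P$ is the regular representation of $\Wta$. Its invariants form a line, which contains $P(\tau)$ by \eqref{eqFix}.

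Suppose now that $\Wta\simeq D_\infty$, with generating involutions $r_1$ and $r_2$. Its involutions form two conjugacy classes, those of $r_1$ and $r_2$, and neither class generates the group. The generating set $\{r_\beta\mid\beta\in\Pta\}$ is stable under conjugation, so it is the union of the two classes. Thus $r_i=r_{\beta_i}$ and $\Pta=\Wta\beta_1\cup\Wta\beta_2$.

Put $D_i=D_{\beta_i}$. The ring generated by $\OC_\tau$, $D_1$ and $D_2$ contains $U_{r_1}$ and $U_{r_2}$, so it equals $\Lambda_0$ by \eqref{eqConj}. By \eqref{eqComm} and \eqref{eqConj}, $P$ is then spanned by $\vb$ and the vectors
\[x_n^1=D_1D_2D_1\cdots\vb,\qquad x_n^2=D_2D_1D_2\cdots\vb\qquad(n\geq1\text{ factors}).\]
Let $\xi_n^i$ be the class of $x_n^i$ in $\gr_nI_\tau$. By Lemma~\ref{lemGr}, $r_i\xi_n^i=-\xi_n^i$, and no nonzero class is negated by both $r_1$ and $r_2$.

We claim that $\xi_n^i\neq0$. For $n=1$ this follows from Lemma~\ref{lemGr} (1), as $r_i$ fixes $\vb$. If $\xi_n^j\neq0$ and $i\neq j$, then $r_i$ does not negate $\xi_n^j$, and so $\xi^i_{n+1}=D_i\xi_n^j\neq0$. This proves the claim.

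The classes $\xi_n^1$ and $\xi_n^2$ are not proportional, since otherwise both reflections would negate them. Hence a linear combination of $\vb$ and the $x_m^i$ whose longest terms have $n\geq1$ factors has a nonzero class in $\gr_nI_\tau$. It does not lie in $I_\tau(\tau)$.
\end{proof}

\begin{remark}
The body of \cite{H2} states (1), (2) and (4) in any size, under a hypothesis which amounts to $I_\tau(\tau)$ being spanned by the $U_\rho\vb$, $\rho\in R_\tau$. Those versions are covered as well: $\psi$ is then bijective, and we need no hypothesis for (1) and (4).
\end{remark}

\subsection{Irreducible representations}

\begin{lemma}\label{lemDim}
Let $N=I_\tau/M$ be nonzero. Then $\dim N(\tau,\gen)=|\Wta|\dim N(\tau)$ and $\dim N=|\Wta|\,|W/W_\tau|\dim N(\tau)$.
\end{lemma}

\begin{proof}
The $U_w$ permute the generalized weight spaces of $N$ transitively, so the first formula implies the second. Note that $N(\tau)\neq0$, and that all dimensions are at most countable.

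If $\Wta$ is infinite, Lemma~\ref{lemGr} shows that a nonzero class in $\gr_nN$ has a nonzero image under some $D_\beta$. So $\gr_nN\neq0$ for all $n$, and both sides are infinite.

Suppose that $\Wta$ is finite. By \eqref{eqConj}, $\psi_\rho(P)=U_\rho^{-1}P$. By Propositions~\ref{propDec} and~\ref{propSocle}, evaluation is therefore an isomorphism $E\otimes_\C P\to I_\tau(\tau,\gen)$. As $M=J_M(I_\tau)$ and $E$ preserves generalized weight spaces, it maps $J_M\otimes P$ onto $M(\tau,\gen)$. Hence $N(\tau,\gen)\simeq(E/J_M)\otimes P$. We conclude by \eqref{eqQuot}, since $\dim P=|\Wta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmU} (4)]
We use Dixmier's form of Schur's lemma: a division algebra of at most countable dimension over $\C$ equals $\C$. Indeed, for $x\notin\C$, the elements $(x-a)^{-1}$, $a\in\C$, would be linearly independent.

Let $N$ be irreducible with $N(\tau)\neq0$. The surjections $I_\tau\to N$ are the $\Upsilon_y$ with $y\neq0$, so $N\simeq I_\tau/M$ for some maximal submodule $M$. Two of these surjections have the same kernel exactly when they differ by an automorphism of $N$, that is, by a scalar. So $M$ is unique if and only if $\dim N(\tau)=1$. By \eqref{eqQuot}, this means that $J_M$ has codimension one.

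By (1), the ideals $J_M$ arising in this way are all the maximal right ideals of $E$. Such an ideal $J$ has codimension one if and only if it is two-sided. Indeed, if $E=\C\oplus J$, then $EJ\subset J$. Conversely, if $J$ is two-sided, then $E/J$ is a division algebra of at most countable dimension. This proves the criterion for bijectivity, and Lemma~\ref{lemDim} gives the dimension.
\end{proof}

\subsection{\texorpdfstring{Matrices of size $2$}{Matrices of size 2}}

In size $2$, the group $W$ is finite or isomorphic to $D_\infty$. Every subgroup of $D_\infty$ is isomorphic to $\{1\}$, $\Z/2\Z$, $\Z$ or $D_\infty$. As $\Wta$ is generated by involutions, it is finite or infinite dihedral. This completes the proof of Theorem~\ref{thmU} (2).

For (3), it remains to realize the four groups. Take the split case, with
\[\begin{pmatrix}2&-4\\-4&2\end{pmatrix},\qquad Y=\Z\alpha_1^\vee\oplus\Z\alpha_2^\vee.\]
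Identify $\tau$ with $(x,y)=(\tau(\alpha_1^\vee),\tau(\alpha_2^\vee))$. It lies in $\UC$ when $|x|=|y|=1$, and
\[s_1(x,y)=(x^{-1},x^4y),\qquad s_2(x,y)=(xy^4,y^{-1}).\]
If $x,y\in\{\pm1\}$, then $W_\tau=W$, and $\Wta$ is the normal closure of $\{s_i\mid\tau(\alpha_i^\vee)=1\}$. So for $\tau=(1,1)$, $(1,-1)$ and $(-1,-1)$, the group $R_\tau\simeq W/\Wta$ is $\{1\}$, $\Z/2\Z$ and $D_\infty$ respectively.

If $x=y$ is a primitive cube root of unity, then $s_1$ and $s_2$ both exchange $\tau$ and $\tau^{-1}$. So $W_\tau=\langle s_1s_2\rangle$, which contains no reflection, and $R_\tau\simeq\Z$. Theorem~\ref{thmU} is proved.\qed

\subsection{\texorpdfstring{A counterexample in size $3$}{A counterexample in size 3}}

The following example is not used above. It shows that the assumption in Theorem~\ref{thmU} (2) cannot be dropped.

\begin{example}\label{exThree}
Take the split case, with a matrix of size $3$ whose off-diagonal entries all equal $-a$, where $a\geq1$. (For $a=1$ this is the matrix of $\widehat{\mathrm{SL}}_3$.) Let $\tau$ be the trivial character, so that $\tau\in\UC$, $\Wta=W$ and $R_\tau=\{1\}$. Then
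\[x=\sum_{i\in\Z/3\Z}(H_{s_i}H_{s_{i+1}}-H_{s_{i+1}}H_{s_i})\vb\]
lies in $I_\tau(\tau)\setminus\C\vb$ and generates a proper submodule. Thus $E\not\simeq\C[R_\tau]$, and $I_\tau$ is reducible.
\end{example}

\begin{proof}
Write $i$ for the index $s_i$, and put $t=q^{1/2}-q^{-1/2}$. The definition of $\Delta_j$ gives $\tau(\Delta_jZ^\mu)=t\,\alpha_j(\mu)$ for all $\mu\in Y$.

Fix $\lambda\in Y$ and let $n_i=\alpha_i(\lambda)$. We can write $\Delta_iZ^\lambda=\sum_kb_{i,k}Z^{\lambda-k\alpha_i^\vee}$, and then $\sum_kb_{i,k}=tn_i$. For $j\neq i$ we get
\[\tau(\Delta_jZ^{s_i\lambda})=t(n_j+an_i),\qquad\tau(\Delta_j\Delta_iZ^\lambda)=t^2n_in_j+f_i,\]
where $f_i=at\sum_kkb_{i,k}$. Applying \eqref{eqBL} twice gives
\[(Z^\lambda-1)D_iD_j\vb=t\,(n_jD_i+n_iD_j+tn_in_j)\vb+(atn_iD_i+f_i)\vb.\]
The first term is symmetric in $i$ and $j$, and the second depends only on $i$. Both cancel when we sum to form $x=\sum_i(D_iD_{i+1}-D_{i+1}D_i)\vb$. Hence $Z^\lambda x=x$.

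The six elements $s_is_j$, $i\neq j$, are distinct, so $x\notin\C\vb$. Let $\chi:\HC_W\to\C$ be the character $H_s\mapsto\sqrt q$. The linear form $h\vb\mapsto\chi(h)$, $h\in\HC_W$, vanishes on $\HC x=\HC_Wx$ but not on $\vb$. So $\HC x$ is proper.
\end{proof}

\end{document}
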